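\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\boR}{{\mathbf R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}

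\begin{document}
\title[Monodromy group of hypersurfaces containing a subscheme]
{The monodromy group of the hypersurfaces\\ containing a given subscheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $Z$ be a subscheme of a smooth complex projective variety, cut out in degree $\delta$, and consider the smooth hypersurface sections of degree $d>\delta$ which contain it. Their monodromy is known to be irreducible over $\bQ$ on the part of the vanishing cohomology orthogonal to $Z$. We show that the monodromy group is the whole stabilizer of the classes of the components of $Z$ in the monodromy group of all smooth sections of degree $d$. This group is arithmetic, and the lattice on which it acts is generated over $\bZ$ by one orbit of vanishing cycles. If $\dim Z$ is less than half the dimension of the hypersurfaces, the fundamental group of the subfamily even surjects onto that of the full family. The bound $d>\delta$ is optimal.
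\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
By the work of Lefschetz, the vanishing homology of a smooth hypersurface section is generated by mutually conjugate vanishing cycles, so that the monodromy acts irreducibly on it. For hypersurfaces of a projective space, Beauville \cite{Be} determined the monodromy group itself, using results of Ebeling \cite{Eb} and Janssen \cite{Ja}. The irreducibility has since been extended to hypersurfaces containing a fixed subscheme. We ask here what the monodromy group is in that situation.

Let $Y$ be a connected smooth complex projective variety of dimension $n=m+1\ge2$ with a very ample line bundle $\cO(1)$. Let $Z\subset Y$ be a closed subscheme, and $\delta\ge1$ an integer for which $\cI_Z(\delta)$ is globally generated. Write $Z_{\{j\}}$ for the locus where the Zariski tangent space of $Z$ has dimension $j$. For $d>\delta$, some smooth hypersurface section of degree $d$ contains $Z$ if and only if
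$$
\dim Z_{\{j\}}+j\le\dim Y-1\quad\text{whenever } Z_{\{j\}}\ne\emptyset,
\leqno(0.1)
$$
see \cite{KA}, \cite{Ot}, \cite{OS}. This condition forces $2\dim Z\le m$.

Let $\cV^d\subset H^0(Y,\cO(d))$ be the space of equations of smooth hypersurfaces, and $\cV^d_Z$ the subspace of those containing $Z$. Fix a member $X$ of $\cV_Z^d$, and let
$$
\Gamma_Z\subset\Gamma\subset{\rm Aut}\,H_m(X,\bQ)
$$
be the images of $\pi_1(\cV^d_Z)$ and $\pi_1(\cV^d)$. Let $Z_1,\dots,Z_r$ ($r\ge0$) be the irreducible components of $Z$ of dimension $m/2$. We denote by $\Lambda_Z$ the image in $H_m(X,\bQ)$ of
$$
\{a\in\Ker(H_m(X,\bZ)\to H_m(Y,\bZ)) : a\cdot[Z_i]=0\ \text{ for } 1\le i\le r\}.
$$
This is a nondegenerate lattice, and $\Lambda_Z\otimes\bQ$ is Poincar\'e dual to the space $H^m(X,\bQ)^{\rm van}_{\bot Z}$ of \cite{OS}. The following is known.

\para{0.2.~Theorem}(\cite{OS}, \cite{DF}).
{\it If {\rm(0.1)} holds and $d\ge\delta+1$, the representation of $\Gamma_Z$ on $\Lambda_Z\otimes\bQ$ is irreducible or zero.}

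\medskip
Otwinowska \cite{Ot} conjectured this and proved it for large $d$; for smooth $Z$ she recorded a short argument of Voisin. Otwinowska and Saito \cite[Th.~0.4]{OS} proved it for $d\ge\delta+2$, and for $d=\delta+1$ under a hypothesis on differential forms. Di Gennaro and Franco \cite{DF} removed that hypothesis. Our main result says that, in the same range, the invariance of the classes $[Z_i]$ is the only constraint which $Z$ puts on the monodromy.

\para{0.3.~Theorem.}
{\it Assume {\rm(0.1)} and $d\ge\delta+1$. Then
$$
\Gamma_Z=\{g\in\Gamma : g[Z_i]=[Z_i]\ \text{ for } 1\le i\le r\}.
$$
If $2\dim Z<m$ {\rm(}which is automatic for odd $m${\rm)}, the homomorphism $\pi_1(\cV_Z^d)\to\pi_1(\cV^d)$ is surjective.}

\medskip
To describe the group, we need two definitions for $m=2k$. Let ${\rm O}^\#(\Lambda_Z)$ be the group of isometries which act trivially on $\Lambda_Z^*/\Lambda_Z$ and preserve the orientation of the maximal real subspaces on which $(-1)^k$ times the intersection form is negative definite. We call $(Y,d)$ {\it exceptional} if $d=2$ and $Y$ is a linear space, a quadric or a scroll over a curve, or if $d=3$ and $Y$ is a linear space of dimension $3$.

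\para{0.4.~Theorem.}
{\it Assume {\rm(0.1)} and $d\ge\delta+1$. Then $\Lambda_Z$ is generated over $\bZ$ by the $\Gamma_Z$-orbit of one vanishing cycle, unless it is zero, and $\Gamma_Z$ has finite index in the isometry group of $\Lambda_Z$. More precisely:

{\rm(i)} If $m$ is odd, $\Gamma_Z$ contains every isometry $g$ with $(g-1)\Lambda_Z^*\subset2\Lambda_Z$.

{\rm(ii)} If $m$ is even and $(Y,d)$ is not exceptional, then $\Lambda_Z$ contains two orthogonal hyperbolic planes, and $\Gamma_Z={\rm O}^\#(\Lambda_Z)$.

{\rm(iii)} If $m$ is even and $(Y,d)$ is exceptional, then $\Lambda_Z$ is zero or, up to sign, an irreducible root lattice, and $\Gamma_Z$ is its Weyl group.}

\medskip
In case (i) the group is independent of $Z$ by Theorem (0.3), and we do not identify it further; for $Y=\bP^n$ it is given in \cite{Be}. The bound $d\ge\delta+1$ is optimal for every $m$ (compare \cite{DF}). Indeed, let $Z\subset\bP^n$ be the finite set defined by $n$ general diagonal forms of degree $\delta\ge4$. All the forms of degree $\delta$ vanishing on $Z$ are diagonal, so for $d=\delta$ the group $\Gamma_Z$ is finite, while $\Gamma$ is infinite.

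The difficulty is that a general pencil of hypersurfaces containing $Z$ need not be a Lefschetz pencil: some members may have complicated singularities on $Z$. The next result allows us to ignore these members. It requires nothing of the boundary of $U$, and so applies to $Y\setminus Z$ whether or not (0.1) holds.

\para{0.5.~Theorem.}
{\it Let $U$ be a connected smooth locally closed subvariety of dimension $n\ge1$ of a projective space. Assume that some hyperplane section of $U$ has a node. Then, for a general hyperplane $H$, the group $H_n(U,U\cap H;\bZ)$ is generated by the monodromy orbit of one Lefschetz thimble. Hence the kernel of $H_{n-1}(U\cap H,\bZ)\to H_{n-1}(U,\bZ)$ is generated by the orbit of one vanishing cycle.}

\medskip
Ch\'eniot \cite{Ch} described this kernel by means of all the special members of a pencil, including those tangent to the boundary. Our proof refines Brylinski's approach to Lefschetz theory through the Radon and Fourier transforms of perverse sheaves \cite{Br}. For Theorems (0.3) and (0.4) we combine it with the degeneration $PQ+tR$ of \cite{GH}, \cite{Ot}, \cite{OS}, from which we also take the induction on the dimension in steps of two, and with its variant $\sum_iP_iQ_i+tR$. The spheres constructed from the latter are matching cycles in the sense of Donaldson (see \cite{Se}). For curves on surfaces, vanishing cycles arising from a tangency of $P=0$ with $Q=0$ are also exploited in \cite{BS}.

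The usual arguments now give

\para{0.6.~Corollary.}
{\it Assume {\rm(0.1)} and $d\ge\delta+1$. For any field $\bF$, the quotient of $\Lambda_Z\otimes\bF$ by the radical of the intersection form is an absolutely irreducible representation of $\Gamma_Z$, or is zero. The same holds for $d=\delta$ provided that $H^0(Y,\cI_Z(\delta))$ embeds $Y\setminus Z$ and has a member with a node outside $Z$.}

\medskip
Sect.~1 collects what we need about linear systems and vanishing cycles. Theorem (0.5) is proved in Sect.~2, and the assertion on fundamental groups in Sect.~3. In Sect.~4 we treat the even-dimensional case and complete the proofs.

\medskip
We work over $\bC$. Homology has integral coefficients unless others are indicated. A {\it node} of a hypersurface is a nondegenerate critical point of its local equation lying on it; on a curve this is a double zero.

\sect{1. Linear Systems and Vanishing Cycles}
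This section contains standard material. We use freely the biduality theorem, the Morse lemma with parameters, Thom's first isotopy lemma, the generic topological local triviality of algebraic maps \cite{Ve}, and classical Lefschetz theory \cite{La}, \cite{Vo}. By {\it Zariski's theorem} we mean the following: if a line meets a reduced projective hypersurface transversally at smooth points, then the fundamental group of the punctured line surjects onto that of the complement of the hypersurface \cite[Th.~3.22]{Vo}. It applies in particular to a general affine line in an affine space.

\para{1.1.~Smooth members.}
Put $\cA^i=H^0(Y,\cO(i))$ and $\cA^i_Z=H^0(Y,\cI_Z(i))$. As in \cite{OS}, we write $X_P$, $X_{P,Q},\dots$ for the common zero scheme of the indicated sections.

Assume (0.1), and let $V\subset\cA_Z^i$ generate $\cI_Z(i)$. A general member of $V$ is smooth outside $Z$ by Bertini's theorem. It is smooth along $Z$ too, since being singular at a given point of $Z_{\{j\}}$ imposes $n-j>\dim Z_{\{j\}}$ conditions. This argument does not use the compactness of $Y$.

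Stratify each $Z_{\{j\}}$ by connected smooth subvarieties. Let $X_P\supset Z$ be smooth, and let $Q\in\cA^1$ be transversal to all the strata. Then $(Z\cap X_Q)_{\{j-1\}}=Z_{\{j\}}\cap X_Q$ is empty or has smaller dimension than $Z_{\{j\}}$. So $Z\cap X_Q$ satisfies (0.1) in the smooth part of $X_{P,Q}$.

Note also that if $V_1\subset\cA_Z^\delta$ generates $\cI_Z(\delta)$ and $V_2\subset\cA^{d-\delta}$ is very ample, then any subspace of $\cA_Z^d$ containing the products $V_1V_2$ embeds $Y\setminus Z$.

\para{1.2.~Thimbles.}
Let $V$ be a finite dimensional vector space, and $U$ a connected smooth locally closed subvariety of dimension $n\ge1$ in the space of lines of $V^*$. For $F\in V$ and $\Omega\subset V$, put
$$
U_F=\{x\in U:F(x)=0\},\qquad\cU_\Omega=\{(x,F)\in U\times\Omega:F(x)=0\}.
$$
Choose a Whitney stratification of the closure of $U$ with connected algebraic strata, one of which is $U$. For a stratum $S$, let $S^\vee\subset V$ be the cone over the dual variety of its closure. Let $V^\circ\subset V$ be a nonempty Zariski open cone which meets no $S^\vee$. The pairs $(U,U_F)$ form a locally trivial family over $V^\circ$.

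Assume that some $U_F$ has a node, or equivalently that $U^\vee$ is a hypersurface. By biduality, a general $F_0\in U^\vee$ lies on no other $S^\vee$, and $U_{F_0}$ has one node and no other singular point. Over a small ball $\Omega$ around $F_0$ the family is trivial outside a Milnor ball at the node. So for $F\in\Omega\cap V^\circ$, the space $\cU_\Omega$ is obtained up to homotopy by attaching an $n$-cell to $U_F$ along the vanishing sphere. A {\it thimble} is the image of a generator under
$$
\bZ\simeq H_n(\cU_\Omega,U_F)\longrightarrow H_n(U\times\Omega,U_F)=H_n(U,U_F),
$$
or a parallel translate of it along a path in $V^\circ$. Its boundary is a {\it vanishing cycle}. As $U^\vee$ is irreducible, the thimbles form one monodromy orbit up to sign. The monodromy on $H_{n-1}(U_F)$ around $U^\vee$ is given by the Picard--Lefschetz formula.

\para{1.3.~Lemma.}
{\it {\rm(i)} Let $F_\tau$ $(0\le\tau\le1)$ be a path in $V$ starting in $V^\circ$, such that $U_{F_1}$ has a node at $x$. Let $c_\tau$ $(\tau<1)$ be a continuous family of spheres in the smooth part of $U_{F_\tau}$, equal to the vanishing sphere at $x$ for $\tau$ near $1$. Then $c_0$ is a vanishing cycle.

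{\rm(ii)} If $n$ is even and some $U_F$ has an isolated singular point which is not a node, then there are two vanishing cycles with intersection number $1$.}

\pf
(i) For $F$ in a small ball $\Omega$ around $F_1$, let $v(F)$ be the critical value near $x$ of the local equation of $U_F$. Then $v^{-1}(0)$ is a hypersurface contained in $U^\vee$, so it contains general points of $U^\vee$. The class of the vanishing sphere at $x$ is flat up to sign on the connected set $\Omega\cap V^\circ$, and is therefore a vanishing cycle there. It remains to move the path slightly into $V^\circ$, up to a point where it has entered $\Omega$. The spheres follow this perturbation because they lie in the smooth locus.

(ii) Since $V$ generates $1$-jets, a Morsification of the singularity, together with all its level sets, is realized in $V$. By (i), the vanishing cycles of the singularity give vanishing cycles of $U$. They include a pair with intersection number $1$, because the singularity is adjacent to $A_2$, see \cite[Sect.~7]{Eb2}.

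\para{1.4.~The lattice $\Lambda_Z$.}
Let $X\supset Z$ be smooth, with $2\dim Z\le m$. The space $\Lambda_Z\otimes\bQ$ is the orthogonal complement of the span of $H^m(Y,\bQ)$ and the $[Z_i]$. This span is nondegenerate by the hard Lefschetz theorem and the Hodge--Riemann relations. Let $\Stab_Z\subset\Gamma$ be the subgroup fixing all the $[Z_i]$. It contains $\Gamma_Z$ and acts trivially on this span, hence faithfully on $\Lambda_Z$.

Duality gives $H_j(Y,Y\setminus Z)=H^{2n-j}(Z)=0$ for $j\le m+1$, and $H_m(X,X\setminus Z)=H^m(Z)=\bZ^r$. The map from $H_m(X)$ to the last group is $a\mapsto(a\cdot[Z_i])_i$. Consequently
$$
\Lambda_Z\ \text{ is the image of }\ \Ker\bigl(H_m(X\setminus Z)\to H_m(Y\setminus Z)\bigr).
\leqno(1.4.1)
$$

Suppose that $V=\cA_Z^d$ embeds $U=Y\setminus Z$ and has a member with a node in $U$. Take $V^\circ\subset\cV_Z^d$ in (1.2), and let $\Delta_Z\subset\Lambda_Z$ be the image of the set of vanishing cycles of $U$. It is one $\Gamma_Z$-orbit up to sign. For $\alpha\in\Delta_Z$, the Picard--Lefschetz transformation in $\alpha$ belongs to $\Gamma_Z$: by (1.4.1) it agrees on $\Lambda_Z$ with a monodromy around $U^\vee$, and both are trivial on the orthogonal complement. If $m=2k$, then $\alpha\cdot\alpha=(-1)^k2$ and this transformation is the reflection $s_\alpha$.

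\sect{2. Sheaf-Theoretic Method}
In this section we prove Theorem (0.5). We keep the notation of (1.2), and fix a field $\bF$.

\para{2.1.~Fourier--Sato transformation.}
Let $E\to S$ be a complex vector bundle. A complex $A$ of sheaves of $\bF$-vector spaces on $E$ is monodromic if its cohomology sheaves are locally constant on the $\bC^*$-orbits. Its Fourier--Sato transform $A^\wedge$ is a monodromic complex on $E^*$, whose stalk at $\xi\in E_s^*$ is $\boR\Gamma_c(\{v\in E_s:{\rm Re}\,\xi(v)\le0\},A)$. We need three facts from \cite{KS}.

\smallskip
(a) The transformation commutes with the direct image $\boR f_*$ under a change of the base $S$. If $i:E'\to E$ is a subbundle, $(i_*A)^\wedge$ is the pull-back of $A^\wedge$ by the transpose of $i$ (Prop.~3.7.13, 3.7.14).

(b) If $E$ is a vector space of dimension $N$, then $\Phi(A)=A^\wedge[N]$ is an equivalence between the categories of monodromic constructible complexes on $E$ and $E^*$, and is exact for the perverse $t$-structures (Th.~3.7.9, Prop.~10.3.18; see also \cite{Br}).

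(c) In the latter case, $(v,\xi)$ belongs to the microsupport of $A$ if and only if $(\xi,-v)$ belongs to that of $\Phi(A)$ (Th.~5.5.5).

\smallskip
We take $E=V^*$. Let $j:\widehat U\to E$ be the inclusion of the punctured cone over $U$. Let $\bF_{(U\times V)\setminus\cU_V}$ be the constant sheaf on the complement of $\cU_V$, extended by zero, and put
$$
K=\boR{\rm pr}_{V*}\,\bF_{(U\times V)\setminus\cU_V}[n+N],\qquad M={}^p\cH^0K.
$$
For $\Omega\subset V$ open we have $H^{-N}(\Omega,K)=H^n(U\times\Omega,\cU_\Omega;\bF)$. On $V^\circ$, the complex $M[-N]$ is the local system with stalks $H^n(U,U_F;\bF)$.

\para{2.2.~Lemma.}
{\it We have $K\simeq\Phi(\boR j_*\bF[n+1])$. In particular ${}^p\cH^iK=0$ for $i<0$.}

\pf
Let $L=\cO_U(1)$. Then $j$ is the composition
$$
\widehat U\buildrel{j_0}\over\longrightarrow L^{-1}\buildrel i\over\longrightarrow U\times E\longrightarrow E,
$$
where $j_0$ is the inclusion of the complement of the zero section. The complex $(\boR j_{0*}\bF)^\wedge$ on $L$ vanishes along the zero section, since $\boR j_{0*}\bF$ has no cohomology with compact supports on a fiber. Consider the triangle $\bF_U[-2]\to\bF_{L^{-1}}\to\boR j_{0*}\bF\to$. The transform of the first term is $\bF_L[-2]$, and that of the second is supported on the zero section. Hence $(\boR j_{0*}\bF)^\wedge=\bF_{L\setminus U}[-1]$. The transpose of $i$ is the evaluation map $U\times V\to L$, whose kernel is $\cU_V$. So the first assertion follows from (2.1)(a). The second follows from (2.1)(b), as $\boR j_*$ is left $t$-exact.

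\para{2.3.~Proposition.}
{\it Let $M'\subset M$ be a nonzero monodromic perverse subsheaf, and suppose that $F_0\in V$ is tangent to $U$ at a point $x\in U$. Then $M'$ is not a shifted local system on any neighborhood of $F_0$.}

\pf
By (2.1)(b) and (2.2), $M'=\Phi(A)$ for a nonzero perverse subsheaf $A$ of ${}^p\cH^0(\boR j_*\bF[n+1])$. The morphism $A\to\boR j_*\bF[n+1]$ is nonzero, so $j^*A\ne0$ by adjunction. Since $\widehat U$ is open in its closure, $j^*A$ is a perverse subsheaf of the simple object $\bF_{\widehat U}[n+1]$, and thus equals it. So the microsupport of $A$ contains the conormal bundle of $\widehat U$. In particular it contains $(v,F_0)$ for $v\in\widehat U$ over $x$. By (2.1)(c), the microsupport of $M'$ contains a nonzero covector at $F_0$.

\para{2.4.~Proof of Theorem (0.5).}
Let $\cN$ be the local subsystem of $\{H^n(U,U_F;\bF)\}_{F\in V^\circ}$ formed by the classes which vanish on all thimbles. We claim that $\cN=0$.

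Let $\iota:V^\circ\to V$ be the inclusion, and $M'$ the image of ${}^p\cH^0(\iota_!\cN[N])\to M$. It is monodromic. It is the smallest perverse subsheaf of $M$ whose restriction to $V^\circ$ is $\cN[N]$, and it keeps this property after restriction to an open subset of $V$.

Take $F_0$, $\Omega$, $F$ as in (1.2). In the exact sequence
$$
H^n(U\times\Omega,\cU_\Omega;\bF)\to H^n(U,U_F;\bF)\to H^n(\cU_\Omega,U_F;\bF)=\bF,
$$
the second map is the evaluation on a thimble. So a basis of $\cN_F$, of cardinality $b$ say, lifts to $H^{-N}(\Omega,K)$. This gives a morphism $\bF^b_\Omega[N]\to K|_\Omega$, which factors through $M|_\Omega$ by (2.2). Its image restricts to $\cN[N]$ on the connected set $\Omega\cap V^\circ$, and therefore contains $M'|_\Omega$. Thus $M'|_\Omega$ is a subquotient of a constant perverse sheaf, and is constant. By (2.3) we get $M'=0$, which proves the claim.

The quotient of $H_n(U,U_F)$ by the span of the thimbles is finitely generated. If it were nonzero, it would have a nonzero homomorphism to some $\bF_p$. By the universal coefficient theorem this would give a nonzero element of $\cN_F$ for $\bF=\bF_p$. So the thimbles generate $H_n(U,U_F)$, and the theorem follows by taking boundaries.

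\para{2.5.~Corollary.}
{\it Assume that $\cV_Z^d\ne\emptyset$ and $2\dim Z\le m$, and that $\cA_Z^d$ embeds $Y\setminus Z$ and has a member with a node outside $Z$. Then $\Delta_Z$ generates $\Lambda_Z$.}

\medskip
This follows from Theorem (0.5) and (1.4.1).

\sect{3. Degeneration and Fundamental Groups}
In this section we prove the second assertion of Theorem (0.3). Since $\cI_Z(d-1)$ is globally generated, we may assume $d=\delta+1$, and we do so in this section and the next. The induction requires incomplete linear systems. For such a system $V$, let $V_\sm$ be the set of sections transversal to the zero section.

\para{3.1.~Proposition.}
{\it Let $Y$ be smooth and projective of dimension $n\ge0$, and connected if $n>0$. Let $Z$ satisfy {\rm(0.1)}, and assume $Z=\emptyset$ or $2\dim Z<n-1$. Let $V_1\subset\cA_Z^\delta$ generate $\cI_Z(\delta)$, let $V_2\subset\cA^1$ and $V\subset\cA^{\delta+1}$ be very ample, and let $V'$ be a subspace with $V_1V_2\subset V'\subset V\cap\cA_Z^{\delta+1}$. Then $\pi_1(V'_\sm)\to\pi_1(V_\sm)$ is surjective.}

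\medskip
The proof occupies (3.2)--(3.5).

\para{3.2.~The case $Z=\emptyset$.}
Here $V'$ is very ample, so a general pencil in $V'$ is a Lefschetz pencil. Each singular member has a single node $x$, which is not a base point. (If $n=0$, a node is understood to be a zero.) Such a member is a smooth point of the discriminant of $V$, with tangent hyperplane $\{F:F(x)=0\}$. So the pencil is transversal to that discriminant. Zariski's theorem gives the assertion for the projectivized spaces, and hence for the $\bC^*$-bundles $V'_\sm$, $V_\sm$ over them.

From now on $Z\ne\emptyset$, so $n\ge2$, and we argue by induction on $n$.

\para{3.3.~Parameters of the degeneration.}
Fix a general $P\in V_1$, and put
$$
\cS=V_2\times V,\qquad\mu_t:\cS\to V,\quad\mu_t(Q,R)=PQ+tR.
$$
Let $\cS^\circ$ be the open cone where $X_Q$, $X_{P,Q}$, $X_{P,Q,R}$ are smooth of the expected dimension, and let $\cS'=\cS^\circ\cap(V_2\times V')$. Then
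$$
\pi_1(\cS')\to\pi_1(\cS^\circ)\ \text{ is surjective.}
\leqno(3.3.1)
$$
Indeed, over a dense Zariski open subset of $V_2$ both spaces are fiber bundles with connected fibers. Up to a vector space factor, these fibers are the spaces of smooth members of the restrictions of $V'$ and $V$ to $X_{P,Q}$. By (1.1) the inductive hypothesis applies to them. Now (3.3.1) follows from the homotopy exact sequences, since the fundamental group of a dense Zariski open subset of $\cS^\circ$ surjects onto $\pi_1(\cS^\circ)$.

The dual varieties of $Y$ and $X_P$ in $V_2$ are irreducible and distinct. So a general point of a component of codimension one of $\cS\setminus\cS^\circ$ has one of the following types.

\smallskip
(a) $X_Q$ has a single node, lying outside $X_P$, and $X_{P,Q}$, $X_{P,Q,R}$ are smooth.

(b) $X_Q$, $X_{P,Q}$ are smooth, and $X_{P,Q,R}$ has a single node.

(c) $Q$ is a general point of the dual variety of $X_P$, which is a hypersurface. Then $X_Q$ is smooth and $X_{P,Q}$ has a single node $x_0$. Moreover $X_R$ avoids $x_0$ and is transversal to $X_{P,Q}$.

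\smallskip
Let $s\mapsto(Q_s,R_s)$ be a general affine line in $\cS$. It meets $\cS\setminus\cS^\circ$ transversally at points $s_j$ of these types. Choose small disjoint closed disks $D_j$ centered at the $s_j$. As $\mu_t$ is linear and surjective for $t\ne0$, Zariski's theorem applies to the line $s\mapsto PQ_s+tR_s$ in $V$ for all but finitely many $t$.

\para{3.4.~Singular members.}
Let $t\ne0$ be small. The singular points of $PQ_s+tR_s=0$ are near those of $PQ_s=0$. Near a smooth point of $X_{P,Q_s}$, the Morse lemma with parameters brings the equation to the form
$$
pq+t\rho_{s,t}(w)=0,
\leqno(3.4.1)
$$
where $w$ are coordinates on $X_{P,Q_s}$ and $\rho_{s,0}$ is the restriction of $R_s$. It follows that $\mu_t$ maps any given compact subset of $\cS^\circ$ into $V_\sm$. By homogeneity this covers a neighborhood of $s=\infty$ as well. So all the singular members of our line occur inside the $D_j$.

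If $s_j$ has type (a) or (b), then $D_j$ contains exactly one of them. Indeed, the function $Q_s+tR_s/P$ in case (a), or $\rho_{s,t}$ in case (b), has one critical point near the node, and for $t=0$ its critical value has a simple zero at $s_j$.

Let $s_j$ have type (c). By biduality, $Q_{s_j}$ is transversal to the strata of $Z$, and $x_0\notin Z$. By (1.1), the Zariski open set of $R\in V$ such that $X_R$ avoids $x_0$ and is transversal to $X_{P,Q_{s_j}}$ therefore meets $V'$. Choose a smooth path $R^\tau$ $(0\le\tau\le1)$ in this set from $R_{s_j}$ to a point of $V'$, and put
$$
\sigma^\tau_j(s)=\bigl(Q_s,\ R^\tau+(1-\tau)(R_s-R_{s_j})\bigr)\qquad(s\in D_j).
$$
This deforms the original disk $\sigma_j^0$ into a disk $\sigma_j^1$ in $V_2\times V'$. If $D_j$ is small enough, the boundary circles stay in $\cS^\circ$.

We claim that, for $t$ small, each disk $\mu_t\sigma_j^\tau$ contains exactly two singular members, and that they vary continuously with $\tau$. By (3.4.1) singular points can occur only near $x_0$. Dividing there by the second component of $\sigma_j^\tau(s)$ and applying the Morse lemma with parameters, we get the equation
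$$
x\bigl(c(x,s,\tau)+y_1^2+\dots+y_{n-1}^2\bigr)+t=0 .
$$
Here $x=0$ defines $X_P$, and $c(0,s_j,\tau)=0$. At this point $\partial c/\partial x\ne0$ since $X_{Q_{s_j}}$ is smooth, and $\partial c/\partial s\ne0$ by transversality. The hypersurface is singular exactly when $-t$ is a critical value of $x\mapsto xc(x,s,\tau)$. This function has one critical point near $0$, and its critical value is $(s-s_j)^2$ times a unit. The claim follows.

\para{3.5.~End of the proof of Proposition (3.1).}
Take a base point $\sigma_0\in\cS'$. Join it in $\cS^\circ$ to a point of the line, and join that point to the circles $\partial D_j$ by disjoint arcs in the line. Let $\omega_j$ be the composite paths. By Zariski's theorem, $\pi_1(V_\sm,\mu_t(\sigma_0))$ is generated by the groups $\Pi_j$ of loops which follow $\mu_t\omega_j$, run through a loop in the punctured disk $\mu_t(D_j)\cap V_\sm$, and return.

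In types (a) and (b), $\Pi_j$ is generated by the loop along $\partial D_j$. This is the image under $\mu_t$ of a loop in $\cS^\circ$, which by (3.3.1) is homotopic in $\cS^\circ$ to a loop in $\cS'$.

In type (c), prolong $\omega_j$ by the path which its end point describes under $\sigma_j^\tau$. By (3.4), $\Pi_j$ is also the group defined by this longer path and the disk $\mu_t\sigma_j^1$, and this disk lies in $V'$. The longer path has both ends in the connected space $\cS'$. By (3.3.1) it is homotopic in $\cS^\circ$, with fixed ends, to a path in $\cS'$.

These finitely many homotopies are independent of $t$, so $\mu_t$ maps them into $V_\sm$ for $t$ small. As $\mu_t(\cS')\subset V'$, every $\Pi_j$ comes from $\pi_1(V'_\sm)$. This proves the proposition.

\sect{4. Degeneration and Vanishing Lattices}
In this section we construct enough vanishing cycles to generate ${\rm O}^\#(\Lambda_Z)$, and then prove the results of the Introduction. In (4.1)--(4.5) we assume (0.1), $m=2k$ and $d=\delta+1$, and we exclude the case where $Y$ is linear and $d=2$. We put $V=\cA_Z^d$ and $U=Y\setminus Z$.

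\para{4.1.~Spheres over a curve.}
Fix general $P_1,\dots,P_k\in\cA_Z^\delta$. For $Q=(Q_1,\dots,Q_k)\in(\cA^1)^k$, put
$$
G=X_{P_1,\dots,P_k,Q_2,\dots,Q_k},\qquad B=G\cap X_{Q_1},\qquad B^\circ=B\setminus Z.
$$
Let $Q$ be general. Applying (1.1) alternately to the $P_i$ and the $Q_i$, we see that $G$ is a connected smooth surface with $\dim(G\cap Z)\le1$, and $B$ a connected smooth curve with $B\cap Z$ finite. The curve $B$ is not a line, since it has degree $\delta^k\deg Y$. The moving part of $\cA_Z^\delta$ on $B$ is free of base points, and $V\supset\cA_Z^\delta\cA^1$ has the same fixed part. So the moving part of $V$ on $B$ is very ample, of some degree $\nu\ge\deg B$. Now put
$$
\cS=(\cA^1)^k\times V,\qquad\mu_t(Q,R)=\textstyle\sum_iP_iQ_i+tR\in V.
$$
Let $\cS^\circ\subset\cS$ be a nonempty Zariski open cone with the following properties: $Q$ is general as above; $R$ has a set $D$ of $\nu$ simple zeros on $B^\circ$; the pairs $(B^\circ,D)$ form a locally trivial family; and $\mu_t$ maps any given compact subset into $V^\circ$ for small $t\ne0$. (For the last property, take a homogeneous polynomial $f\ne0$ vanishing on $V\setminus V^\circ$, and remove the zeros of the lowest coefficient of $f\circ\mu_t$ with respect to $t$.)

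Let $(Q,R)\in\cS^\circ$, let $t\ne0$ be small, and let $X$ be defined by $\mu_t(Q,R)$. Take a compact subsurface which is a deformation retract of $B^\circ$ and contains $D$ in its interior. Along it, choose a smooth family of small complex slices $N_b\subset Y$ transversal to $B$, holomorphic in $b$ near $D$. On $N_b$ the equation of $X$ is a perturbation of the nondegenerate form $\sum_iP_iQ_i$. It has one critical point, with critical value $tR(b)+O(t^2)$. Thus $X\cap N_b$ is the Milnor fiber of a node, and retracts onto a sphere $S^{2k-1}$, except over a finite set close to $D$, where this sphere shrinks to a point. We identify that set with $D$.

The spheres are coherently oriented: away from $D$, the map $(P_1,\dots,P_k)$ is a homotopy equivalence from the sphere to the complement of the origin in a complex vector space. Sweeping them along $1$-chains with boundary in $D$, we obtain a homomorphism
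$$
\theta:H_1(B^\circ,D)\to H_m(X,\bQ).
$$
Any two families of slices are homotopic. So $\theta$ is independent of this choice for $t$ small, and commutes with parallel transport in $\cS^\circ$. Let $\cT$ be the set of $a\in H_1(B^\circ,D)$ such that $\partial a$ is a difference of two distinct points. We give $H_0(D)$ the form for which the points are orthonormal.

\para{4.2.~Lemma.}
{\it {\rm(i)} We have $\theta(a)\cdot\theta(a')=(-1)^k\,\partial a\cdot\partial a'$.

{\rm(ii)} Some member of $V$ has a node outside $Z$, and $\theta$ maps the thimbles of $B^\circ$, for the linear system $V$, into $\Delta_Z$.

{\rm(iii)} If $\nu\ge3$, then $\theta(\cT)\subset\Delta_Z$.}

\pf
(i) Represent $a,a'$ by chains in general position. An interior crossing contributes the self-intersection of an odd-dimensional sphere in $X\cap N_b$, which is zero. Over a point of $D$ the projection $X\to B$ has the local form $\xi_1^2+\dots+\xi_{2k}^2$. Two arcs ending there give the subspaces $\bR^{2k}$ and $e^{i\psi}\bR^{2k}$ with $0<\psi<\pi$, whose intersection number is $(-1)^k$.

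(ii) Fix $Q$. The image of $B^\circ$ under $V$ is not contained in a line, so (1.2) applies to it. Let $R_0$ be a general point of its dual variety, with double zero $b_0$. By flatness it suffices to treat the short arc $a$ joining the two zeros near $b_0$ of a general $R$ near $R_0$. Trivialize $\cO(d)$ near $b_0$ by some $R'\in V$. By the Morse lemma with parameters, $\mu_t(Q,R+\lambda R')$ has the form
$$
\textstyle\sum_ip_iq_i+t(\rho_t(w)+\lambda),
\leqno(4.2.1)
$$
where $w$ is a coordinate on $B$ and $\rho_0=R/R'$. The function $\rho_t$ has one critical point near $b_0$, and it is nondegenerate. When $-\lambda$ moves from $0$ to the critical value, the hypersurface acquires a node, and $\theta(a)$ is its vanishing sphere. So (1.3)(i) applies.

(iii) Let $\cT'=\{a\in\cT:\theta(a)\in\Delta_Z\}$. It generates $H_1(B^\circ,D)$ by (ii) and Theorem (0.5). By (i) it is stable under the reflections $b\mapsto b-(\partial a\cdot\partial b)a$ for $a\in\cT'$. Hence $\partial\cT'$ is the whole root system $A_{\nu-1}$. As $\nu\ge3$, any two elements of $\cT'$ are joined by a chain in which consecutive boundaries have product $\pm1$. So the group generated by these reflections is transitive on $\cT'$. It fixes $H_1(B^\circ)$ pointwise. Therefore
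$$
W=\{w\in H_1(B^\circ):b+w\in\cT'\}
$$
is independent of $b\in\cT'$, and is a subgroup. Modulo $W$, the set $\cT'$ maps bijectively to the root system, compatibly with reflections. So $H_1(B^\circ,D)/W$ is generated by lifts of the $\nu-1$ simple roots. Since it surjects onto the root lattice, we get $W=H_1(B^\circ)$, that is, $\cT'=\cT$.

\para{4.3.~Lemma.}
{\it Assume that $(Y,d)$ is not exceptional. Then the hyperplane section $B$ of $G$ has vanishing cycles $\gamma_1,\gamma_2$ with $\gamma_1\cdot\gamma_2=1$. In particular $\nu\ge3$, and every hyperplane section of $G$ whose only singularity is one node is irreducible.}

\pf
We first check that $H^0(Y,\omega_Y(kd))\ne0$. If $d=2$, then $kd=n-1$. By Sommese and Van de Ven \cite{SV}, for $n\ge3$ the bundle $\omega_Y(n-1)$ is globally generated unless $Y$ is a linear space, a quadric or a scroll over a curve. If $d\ge3$, then $kd\ge n$. By Kodaira vanishing $H^0(\omega_Y(n))$ surjects onto $H^0(\omega_C(1))$ for a curve section $C$, and this is nonzero unless $Y$ is linear. If $Y$ is linear we need $kd\ge n+1$, which for $d\ge3$ fails only when $(k,d)=(1,3)$.

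By adjunction $\omega_G(1)=\omega_Y(kd)|_G$, and a general $G$ is not contained in a given divisor. So $\chi(\omega_G(1))=h^0(\omega_G(1))>0$. In particular $G$ is not a plane, and hence its dual variety is a hypersurface \cite{Ei}.

Let $\bP^l$ be the space of hyperplane sections of $G$, and $\cC\subset G\times\bP^l$ the variety of pairs formed by a section and one of its singular points. Let $L$ and $h$ be the hyperplane classes of the two factors, and put $u=L+h$, $K_G=c_1(\omega_G)$. Then $\cC$ is the zero scheme of a section of the bundle of $1$-jets, and has class $u(c_2(G)+K_Gu+u^2)$. The Hessian determinant cuts out on $\cC$ a divisor $\Xi$ of class $2(K_G+u)$. By Noether's formula and Riemann--Roch,
$$
\Xi\cdot h^{l-2}=2\bigl(6L^2+6K_GL+K_G^2+c_2(G)\bigr)=24\,\chi(\omega_G(1))>0.
$$
So some component of $\Xi$ is generically finite over its image in $\bP^l$. A general point of this component is isolated in its fiber of $\Xi\to\bP^l$. It is a degenerate singular point of a section. It is an isolated singularity, since a curve of singular points would lie in that fiber. Now (1.3)(ii) gives $\gamma_1,\gamma_2$.

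It follows that $B$ has positive genus, so $\nu\ge\deg B\ge3$. It also follows that no vanishing cycle is homologous to zero, which gives the last assertion.

\para{4.4.~Proposition.}
{\it For every vanishing cycle $\gamma$ of $B\subset G$ there is an $e\in\Delta_Z$ such that $e\cdot\theta(a)=\gamma\cdot a$ for all $a\in H_1(B^\circ)$.}

\pf
The assertion is invariant under parallel transport in $\cS^\circ$, and the cycles $\gamma$ are conjugate up to sign. So it suffices to treat one $\gamma$ at one point of $\cS^\circ$.

Let $Q'\in\cA^1$ be a general point of the dual variety of $G$, tangent at $x_0\notin Z$. Take general $Q_0\in\cA^1$, $R\in V$, and put $Q_1=Q'-sQ_0$. Then $(Q,R)\in\cS^\circ$ for small $s\ne0$. Near $x_0$ put $p_i=P_iQ_0/R$ and $q_i=Q_i/Q_0$. By the Morse lemma with parameters, we can complete $p_1,\dots,p_k,q_2,\dots,q_k$ by $y,z$ to a coordinate system in which
$$
Q'/Q_0=y^2+z^2+c(p_1,\dots,p_k,q_2,\dots,q_k).
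$$
The linear part $\sum a_ip_i+\sum b_iq_i$ of $c$ is general. Apply the same lemma to $p_1c+\sum_{i\ge2}p_iq_i$, with parameter $x=p_1$. After a change of the $p_i,q_i$ for $i\ge2$, the equation of $X$ becomes
$$
xv+\textstyle\sum_{i\ge2}p_iq_i+t=0,\qquad v:=y^2+z^2-s+xc_1(x),
\leqno(4.4.1)
$$
with $c_1(0)=a_1-\sum_{i\ge2}a_ib_i\ne0$. Rescaling $x,y,z,s$, we may assume $c_1(0)=1$. Fix a small $s>0$, and let $t>0$ be much smaller. In this chart $B$ is the curve $y^2+z^2=s$ in the $(y,z)$-plane, and we take for $\gamma$ its real locus.

Choose the slices $N_b$ in the chart so that $(y:z)$ is constant on them. Then $x,v$ and the $p_i,q_i$ $(i\ge2)$ are coordinates on $N_b$. The union $\Sigma$ of the spheres of (4.1) is defined in $X$ by
$$
|x|^2+\textstyle\sum_{i\ge2}|p_i|^2=t,\qquad q_i=-\bar p_i\ \ (i\ge2),\qquad v=-\bar x.
\leqno(4.4.2)
$$
Where $x\ne0$, the last equation follows from the others.

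To construct $e$, put $\lambda(x)=xc_1(x)+t/x$, and write (4.4.1) for $x\ne0$ as
$$
y^2+z^2+\textstyle\sum_{i\ge2}(p_i/x)q_i=\eta,\qquad\eta:=s-\lambda(x).
$$
For fixed $x$ this quadric contains the $(2k-1)$-sphere
$$
(y,z,p_i/x,q_i)=\sqrt\eta\,(y',z',\zeta_i,\bar\zeta_i),\qquad y'^2+z'^2+\textstyle\sum|\zeta_i|^2=1,
\leqno(4.4.3)
$$
with $y',z'$ real. The set $A$ of small $x$ with $|\lambda(x)|<2s$ is an annulus, and $\lambda$ is a double covering of the disk by $A$, ramified at two points near $\pm\sqrt t$. The equation $\eta=0$ has two roots in $A$, near $t/s$ and $s$. They are separated by the core circle $|x|=\sqrt t$. The segment from $s$ to the critical value near $2\sqrt t$ lifts to an arc joining the two roots. Let $e$ be the $m$-sphere swept out by (4.4.3) along this arc. When $s$ moves along the segment, $e$ shrinks to a node. So $e\in\Delta_Z$ by (1.3)(i).

Without changing the class of $e$, we may deform the arc in $A$ so that it crosses $|x|=\sqrt t$ once, transversally. For $i\ge2$ we have $|p_i|=|x||q_i|$ on $e$, and $|p_i|=|q_i|$ on $\Sigma$. So $e\cap\Sigma$ is the circle where $\zeta=0$ and $x$ is the crossing point. There $\eta$ is close to $s$, and this circle projects isomorphically onto $\gamma$. The intersection is transversal. Indeed, along the circle the first two sets of equations in (4.4.2) have on $e$ the same differentials as $|x|^2$ and $(\sqrt\eta+\overline{x\sqrt\eta})\bar\zeta_i$, and these are independent as $|x|<1$. Since $\theta(a)$ is the part of $\Sigma$ lying over $a$, we get $e\cdot\theta(a)=\pm\gamma\cdot a$ with a sign independent of $a$. Replacing $e$ by $-e$ if necessary, we obtain the assertion.

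\medskip
We call a set of vectors {\it connected} if the graph obtained by joining two vectors with product $\pm1$ is connected. The next statement needs a proof, because we do not yet know that $\Gamma_Z$ is generated by reflections.

\para{4.5.~Proposition.}
{\it If $(Y,d)$ is not exceptional, then $\Delta_Z$ is connected.}

\pf
By (4.2) and (4.3), $\theta(\cT)$ lies in one connected component $\Delta'$ of $\Delta_Z$, and $\Delta'=-\Delta'$. It suffices to show that $\Delta'$ is stable under $\Gamma_Z$.

We first claim that at a general point $(Q,R)$ of any irreducible hypersurface of $\cS$, the scheme $B$ is an integral curve, and $R$ has two simple zeros or a double zero on the smooth part of $B\setminus Z$.

Suppose that the hypersurface dominates $(\cA^1)^k$. Then $B$ is smooth, and the moving part of $V$ on $B$ is very ample of degree $\nu\ge3$. Its divisors having a point of multiplicity $\ge3$, or having total multiplicity $\ge2$ on the finite set $B\cap Z$, form a set of codimension $\ge2$. This gives the claim.

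Otherwise $R$ is general. After renumbering the $Q_i$, we may assume that $Q_2,\dots,Q_k$ are general and that $Q_1$ is a general point of a hypersurface of $\cA^1$. Then $B$ is a hyperplane section of $G$ which is smooth or has one node, so it is integral by (4.3). It is not contained in $Z$, since containing a given curve has codimension $\ge2$ in $\cA^1$. As $B$ is not a line, the claim follows again.

Now take a general affine line $\sigma(s)$ in $\cS$, and small disks $D_j$ around the points $s_j$ where it leaves $\cS^\circ$. Let $t$ be small and general. As in (3.3), Zariski's theorem applies to the line $\mu_t\sigma(s)$ in $V$. Outside the $D_j$, the map $\theta$ is defined and flat, so the components $\Delta'$ form a flat family. We must extend this family over the part of each $D_j$ which maps to $V^\circ$.

By the claim, for $s=s_j$ the smooth part of $B\setminus Z$ contains a closed disk in which $R$ has exactly two zeros, counted with multiplicity, both in the interior. Near that disk, for $s\in D_j$, the section $\mu_t\sigma(s)$ has the form $\sum_ip_iq_i+t\rho_{s,t}(w)$, where $\rho_{s,t}$ has two zeros. They are distinct whenever $\mu_t\sigma(s)\in V^\circ$. The sphere lying over an arc which joins them in the disk then defines a class which is flat up to sign. On $\partial D_j$ this class belongs to $\theta(\cT)$. So it belongs to $\Delta_Z$ throughout, and its connected component gives the required extension.

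\medskip
The next lemma is a variant of Ebeling's theorem on complete vanishing lattices \cite{Eb}. For a lattice spanned by vectors of square $2$, we define ${\rm O}^\#$ using the orientation of maximal negative definite subspaces.

\para{4.6.~Lemma.}
{\it Let $L$ be a nondegenerate lattice, and $\Delta$ a connected set of vectors of square $2$ which generates $L$ and is stable under the group $\cG$ generated by the reflections $s_\alpha$ $(\alpha\in\Delta)$. Assume that there are $w_1,w_2\in L$ and $\alpha_1,\alpha_2,e_1,e_2\in\Delta$ such that
$$
w_i\cdot w_j=w_i\cdot\alpha_j=0,\qquad\alpha_1\cdot\alpha_2=-1,\qquad\alpha_i+\bZ w_1+\bZ w_2\subset\Delta,
$$
and $(e_i\cdot w_j)$ is the identity matrix. Then $L$ contains two orthogonal hyperbolic planes, and $\cG={\rm O}^\#(L)$.}

\pf
For $w$ isotropic and $v\perp w$, consider the Eichler transvection
$$
E(w,v):x\mapsto x+(x\cdot w)v-(x\cdot v)w-\tfrac12(v\cdot v)(x\cdot w)w.
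$$
It is additive in $v$, we have $gE(w,v)g^{-1}=E(gw,gv)$ for an isometry $g$, and $E(w,\alpha)=s_\alpha s_{\alpha+w}$ if $\alpha\cdot\alpha=2$.

Adding combinations of the $w_j$ to the $\alpha_i$, we may assume $\alpha_i\cdot e_j=0$. The group $\cG$ contains the $E(w_j,\alpha_i)$. Conjugating $E(w_1,\alpha_1)$ by $E(w_2,\alpha_2)$ gives $E(w_1,\alpha_1+w_2)$, so $E(w_1,w_2)\in\cG$. This element sends $e_2$ to $e_2-w_1$, so we may also assume $e_1\cdot e_2=0$. Then $w_i$ and $w'_i=s_{e_i}w_i$ form an isotropic basis of a hyperbolic plane $\bH_i$, and we have orthogonal decompositions
$$
L=\bH_1\oplus L_1,\qquad L_1=\bH_2\oplus L_2,\qquad\text{with }\ \alpha_1,\alpha_2\in L_2.
$$
Let $A=\{v\in L_1:E(w_1,v)\in\cG\}$. It is a subgroup containing $\alpha_1,\alpha_2,w_2$, and it is stable under $s_\beta$ for $\beta\in\Delta\cap L_1$. Taking $\beta=e_2$ we get $\bH_2\subset A$. Conjugation by $s_{e_1}$ shows that $E(w'_1,v)\in\cG$ for $v\in A$.

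Let $\cG_0\subset\cG$ be generated by the $E(w_1,v)$, $E(w'_1,v)$ for $v\in\bH_2$. It is trivial on $L_2$, hence preserves $L'=\bH_1\oplus A$. By \cite[Lemma 3.2]{GHS}, any vector of $\bH_1\oplus\bH_2$ can be moved into $\bH_2$ by $\cG_0$.

Suppose that $\beta\in\Delta$ and $\beta\cdot v=1$ for some $v\in L'$. We show $\beta\in L'$. Using $\cG_0$ we may assume $\beta\in L_1$, and then replace $v$ by its component in $A$. Now $\beta=v-s_\beta v\in A$, as required. Since $\Delta$ is connected and $\alpha_1\in L'$, it follows that $\Delta\subset L'$. Hence $A=L_1$.

Finally, $L$ contains $\bH_1\oplus\bH_2\oplus A_2$. So it has a sublattice of rank $6$ with odd determinant, and one of rank $5$ with determinant prime to $3$. Under these conditions the $E(w_1,v)$, $E(w'_1,v)$ for $v\in L_1$ generate the subgroup of determinant $1$ of ${\rm O}^\#(L)$, by \cite[Prop.~3.4]{GHS}, which rests on a theorem of Kneser. As $\cG\subset{\rm O}^\#(L)$ contains a reflection, the assertion follows.

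\para{4.7.~Proof of Theorems (0.3) and (0.4).}
Write $\Lambda$ for $\Lambda_\emptyset$. By Lefschetz theory it is generated by the vanishing cycles of $Y$, these are conjugate up to sign, and their Picard--Lefschetz transformations generate $\Gamma$.

If $2\dim Z<m$, Proposition (3.1) for the complete linear systems gives the surjectivity of $\pi_1(\cV^d_Z)\to\pi_1(\cV^d)$. Then $\Gamma_Z=\Gamma$, and $\Lambda_Z=\Lambda$ is generated by one orbit.

Suppose that $Y$ is linear and $d=2$, so that $Z$ is a linear space. If $m$ is odd, $\Lambda=0$. If $m$ is even, $\Lambda$ has type $A_1$ and is generated by the difference of the two rulings. So either $r=0$ and $\Gamma_Z=\Gamma$ is its Weyl group, or $r=1$, $\Lambda_Z=0$ and $\Stab_Z$ is trivial. We exclude this case from now on.

\smallskip
{\it Case {\rm(i):} $m$ is odd.} Some member of $\cA^d$ has a singular point of type $A_2$. To see this, take local coordinates $x_i$ at a general point which are ratios of elements of $\cA^1$ with a common denominator. For $d\ge3$ use $x_1^3+x_2^2+\dots+x_n^2$. For $d=2$, since $Y$ is not linear, there is such a ratio $f$ of multiplicity exactly $2$. We may assume $\partial^2f/\partial x_1^2\ne0$ at the point, and we use $x_1f+x_2^2+\dots+x_n^2$. By (1.3)(ii), two vanishing cycles have product $1$. Janssen's theorem \cite[Th.~2.5]{Ja} states that if a skew-symmetric lattice $\Lambda$ is generated by a set which contains such a pair, and which is one orbit of the group generated by its transvections, then this group contains all isometries acting trivially on $\Lambda^*/2\Lambda$. This gives (i).

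\smallskip
Now let $m=2k$. By (4.2)(ii) and (2.5), $\Delta_Z$ generates $\Lambda_Z$. We multiply the intersection form by $(-1)^k$.

\smallskip
{\it Case {\rm(ii):} $(Y,d)$ is not exceptional.} Take $\gamma_1,\gamma_2$ as in (4.3), and $b_1,b_2\in H_1(B^\circ)$ such that $(\gamma_i\cdot b_j)$ is the identity matrix. Take three points $x_1,x_2,x_3$ of $D$ and $a_1,a_2\in\cT$ with $\partial a_i=x_i-x_{i+1}$. Put $w_j=\theta(b_j)$, $\alpha_i=\theta(a_i)$, and let $e_i$ be the class given by (4.4) for $(-1)^k\gamma_i$. By (4.2) and (4.5), the hypotheses of (4.6) hold for $\Delta_Z\subset\Lambda_Z$. So
$$
{\rm O}^\#(\Lambda_Z)\subset\Gamma_Z\subset\Stab_Z.
$$
Conversely, let $g\in\Stab_Z$. It is a product of reflections in vectors of $\Lambda$ of square $2$, so it belongs to ${\rm O}^\#(\Lambda)$. As $g$ is trivial on the orthogonal complement of $\Lambda_Z$, it satisfies the orientation condition on $\Lambda_Z$. Since $\Lambda_Z$ is primitive in $\Lambda$, the orthogonal projection $\Lambda^*\to\Lambda_Z^*$ is surjective, and
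$$
(g-1)\Lambda_Z^*=(g-1)\Lambda^*\subset\Lambda\cap(\Lambda_Z\otimes\bQ)=\Lambda_Z.
$$
Thus $g\in{\rm O}^\#(\Lambda_Z)$, and the three groups coincide.

\smallskip
{\it Case {\rm(iii):} $(Y,d)$ is exceptional.} Here $H^m(X)$ has Hodge type $(k,k)$. This is classical for cubic surfaces and for even-dimensional intersections of two quadrics \cite{De}. If $Y$ is a scroll, $X$ is fibered over a curve in quadrics of odd dimension. Over an affine open set where the fibers are smooth, the Leray spectral sequence shows that the rational cohomology in degree $m$ is spanned by a power of the hyperplane class. The remaining classes come from the homology of finitely many quadrics, which is algebraic.

By the Hodge--Riemann relations $\Lambda$ is therefore positive definite, and $\Gamma$ is its Weyl group. In a finite reflection group, the subgroup fixing given vectors is generated by the reflections which it contains \cite[1.12]{Hu}. So $\Stab_Z$ is generated by reflections in vectors of $\Lambda_Z$ of square $2$. But $\Delta_Z$ is a simply laced root system generating $\Lambda_Z$, so it contains all these vectors. Hence $\Gamma_Z=\Stab_Z$ is the Weyl group of $\Delta_Z$. As it is transitive on $\Delta_Z$, this root system is irreducible.

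\smallskip
In all three cases $\Gamma_Z$ has finite index in the isometry group, because $\Lambda_Z$ is nondegenerate. This completes the proof of both theorems.

\para{4.8.~Proof of Corollary (0.6).}
By Theorem (0.4), or by (1.1) and (2.5) if $d=\delta$, the lattice $\Lambda_Z$ is zero or is generated by one $\Gamma_Z$-orbit of vanishing cycles, whose Picard--Lefschetz transformations lie in $\Gamma_Z$. Let $\bF'$ be an extension of $\bF$, and $W\subset\Lambda_Z\otimes\bF'$ a subrepresentation not contained in the radical. Then $w\cdot\alpha\ne0$ for some $w\in W$ and some $\alpha$ in the orbit. By the Picard--Lefschetz formula $W$ contains $\alpha$, hence the whole orbit. So $W=\Lambda_Z\otimes\bF'$.

\end{document}
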